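\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\diff}{\mathrm d}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title[Periodic vortex pairs on closed surfaces]{Periodic vortex pairs on closed surfaces:\\ a Bertrand theorem and rigidity of superintegrable systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the closed surfaces on which any two nearby point vortices move periodically. When the total circulation is non-zero, we show that these are exactly the round spheres and the flat tori. When it is zero, the pair shadows a geodesic, so that every Zoll metric is a candidate. We prove that, among real-analytic metrics, only the round ones have the property. For all other real-analytic systems, the periodic motions of nearby vortices form a set of measure zero, and hence the system is not superintegrable. Along the way we show that no closed hyperbolic surface has constant Robin function.
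\end{abstract}

\maketitle

\section{Introduction}
Throughout, $M$ denotes a closed, connected, oriented surface. By a \textit{two-vortex system} on $M$ we mean a triple $(g,\Gamma_1,\Gamma_2)$ consisting of a smooth Riemannian metric and two non-zero real numbers, the circulations. We write $\mu$, $|M|$, $K$ and $d$ for the area form, the total area, the Gaussian curvature and the distance of $g$. The Green function $G$ and the \textit{Robin function} $R$ are defined by
\[
-\Delta_gG(x,\cdot)=\delta_x-\frac1{|M|},\qquad \int_MG(x,\cdot)\mu=0,
\]
\[
R(x)=\lim_{y\to x}\Big(G(x,y)+\frac1{2\pi}\log d(x,y)\Big).
\]
The positions $(x,y)$ of the vortices lie in the complement $P$ of the diagonal $D\subset M\times M$, and evolve by the Hamiltonian system
\begin{equation}\label{e:system}
\omega=\Gamma_1\mu_x+\Gamma_2\mu_y,\qquad H=\Gamma_1\Gamma_2G(x,y)+\tfrac12\Gamma_1^2R(x)+\tfrac12\Gamma_2^2R(y).
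\end{equation}
This is the model of Boatto and Koiller \cite{BK}. In positive genus it leaves out the coupling with the harmonic part of the fluid velocity, for which see \cite{GGK}. We put $\Gamma:=\Gamma_1+\Gamma_2$ and call the system a \textit{dipole} if $\Gamma=0$.

Bertrand's theorem \cite{Ber} lists the central forces whose bounded orbits are all periodic. We ask the same question for \eqref{e:system}, with the surface in the role of the force. Let us say that a system is \textit{Besse near collision} if there is $\delta>0$ such that every solution starting with $d(x,y)<\delta$ is periodic. There are two evident families of examples, which we call \textit{standard}:
\begin{enumerate}[(i)]
\item $g$ is a round metric on $S^2\subset\R^3$ and the circulations are arbitrary. The pair rotates rigidly about the conserved vector $\Gamma_1x+\Gamma_2y$.
\item $g$ is a flat metric on a torus and $\Gamma\neq0$. The centre of vorticity is at rest and $x-y$ runs along a small level curve of $G$.
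\end{enumerate}

At first order there are other candidates. For $\Gamma\ne0$, a tight pair behaves like a single vortex, which drifts along the level sets of $R$, and there are non-flat tori with constant Robin function \cite{Oki,GR}. For $\Gamma=0$, a tight pair shadows a geodesic, as conjectured by Kimura \cite{Kim} and proved in \cite{BK}, see also \cite{Gus,DGK}. The sphere carries infinite-dimensional families of metrics with periodic geodesic flow, many of them real-analytic \cite[Chapter 4]{Bes}.

The question belongs to the search for integrable vortex pairs on surfaces of variable curvature, proposed in \cite[Section 5.2]{BK}; the constant curvature case is surveyed in \cite{MV}. Individual periodic motions of tight pairs were recently constructed near closed geodesics by Bartsch and Pistoia \cite{BP} and, in planar domains, near critical points of the Robin function by F\'ejoz and Wang \cite{FW}. To our knowledge, the surfaces on which all such motions are periodic had not been determined.

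It will be convenient to replace $H$ by
\[
F:=\exp\Big(-\frac{4\pi H}{\Gamma_1\Gamma_2}\Big),
\]
which only changes time by a constant factor on each energy level. The function $F$ extends smoothly to $M\times M$ and is comparable to $d^2$, so tight pairs correspond to small values of $F$.

\subsection{The action of a tight pair}
\mbox{}\medskip

Assume that $\Gamma\neq0$, so that two nearby vortices turn around each other, and set
\[
m:=\frac{\Gamma_1\Gamma_2}{\Gamma^2}\in(-\infty,0)\cup(0,\tfrac14].
\]
If an orbit closes up after one turn, we orient it so that the turn is counterclockwise and define its \textit{action} as the integral of $\omega$ over a small spanning disc in $M\times M$.

\begin{thm}\label{t:action}
Consider a system with $\Gamma\neq0$ which is Besse near collision. For small $\epsilon>0$, all orbits in $\{F=\epsilon^2\}$ close up after one turn and have the same action $I(\epsilon)$. For every $x\in M$, setting $r:=\epsilon e^{\pi R(x)/m}$, we have
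\begin{equation}\label{e:I1}
I(\epsilon)=\pi\Gamma m\,r^2+o(\epsilon^2).
\end{equation}
When $R$ is constant, this can be refined to
\begin{equation}\label{e:I2}
I(\epsilon)=\pi\Gamma m\,r^2\Big[1+\Big(\frac{\pi}{|M|}-\frac{1-m}{4}K(x)\Big)r^2\Big]+o(\epsilon^4).
\end{equation}
\end{thm}

Thus the curvature takes over when the leading invariant is constant. The same two-step pattern was found by Arnold for strong magnetic fields \cite{Arn}. Asselle and Benedetti \cite{AB} used it to prove the rigidity of Zoll magnetic systems on surfaces, and we put it to the same use. For vortices, a drift due to curvature has been computed on the catenoid in \cite{JS}. If one assumes that the flow induces free circle actions on a sequence of low levels, the constancy of $R$ also follows from \cite[Theorem A]{BBS}. In Theorem \ref{t:action} no such assumption is made, and the number of turns is not assumed to be bounded.

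\subsection{Rigidity I: non-zero total circulation}
\mbox{}\medskip

The left-hand sides of \eqref{e:I1} and \eqref{e:I2} do not depend on $x$, so both $R$ and $K$ must be constant. It remains to exclude negative curvature.

\begin{prop}\label{p:hyp}
The Robin function of a closed, oriented surface of constant negative curvature is not constant.
\end{prop}

In other words, some single vortex moves on every such surface. This was known in the hyperelliptic case and was left open in general in \cite[Section 2]{GR}. Our proof uses Calabi's polarization argument \cite{Cal}. We arrive at the first classification.

\begin{thm}\label{t:binary}
A smooth two-vortex system with $\Gamma\neq0$ is Besse near collision if and only if it is standard.
\end{thm}

\subsection{Rigidity II: dipoles and superintegrable systems}
\mbox{}\medskip

A tight dipole travels across the whole surface, and there is no pointwise formula like \eqref{e:I2}. We find the obstruction at the other end of phase space, where $F$ is maximal.

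\begin{thm}\label{t:dipole}
Suppose that every non-stationary solution of a smooth dipole system is periodic, and that the minimal periods are bounded on compact subsets of $P$. Then $(M,g)$ is a round sphere.
\end{thm}

The maximum set of $F$ turns out to be the graph of a map $S^2\to S^2$, along which the frequency of small oscillations is constant. This says that a certain Codazzi tensor has constant determinant, and we conclude as in Hilbert's proof of Liebmann's theorem.

For real-analytic metrics we can carry periodicity from the collision all the way to the maximum of $F$. The difficulty is that the period could blow up at an intermediate critical value. We rule this out by a volume estimate and by the topology of $S^2\times S^2$. The outcome covers all circulations.

\begin{thm}\label{t:analytic}
Let $g$ be real-analytic and suppose that $(g,\Gamma_1,\Gamma_2)$ is not standard. Then there is a neighbourhood of $D$ in which the periodic orbits form a set of measure zero. In particular, a real-analytic system is Besse near collision if and only if it is standard.
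\end{thm}

We call a system \textit{superintegrable} if it has three smooth first integrals on $P$ whose differentials are independent on a dense set.

\begin{cor}\label{c:super}
A superintegrable two-vortex system with real-analytic metric is standard.
\end{cor}

\begin{rem}
We do not know whether a dipole system with a smooth, non-analytic metric can be Besse near collision. Our results also leave open the question from \cite{BK} of which dipole systems are Liouville integrable.
\end{rem}

\subsection*{Structure of the paper}
\mbox{}\medskip

Section \ref{s:prelim} collects what we need about Green functions and periodic flows. Theorem \ref{t:action} is proved in Section \ref{s:action}, and Proposition \ref{p:hyp} and Theorem \ref{t:binary} in Section \ref{s:binary}. Section \ref{s:dipole} contains the proof of Theorem \ref{t:dipole}. In Section \ref{s:analytic} we turn to real-analytic metrics and prove Theorem \ref{t:analytic} and Corollary \ref{c:super}.

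\section{Preliminaries on Green functions and periodic flows}\label{s:prelim}

Let $z$ be an isothermal coordinate with $g=\lambda|\diff z|^2$, and let $w$ be the same coordinate on the second factor. We write $\Delta$ and $\diff A$ for the flat Laplacian and area form, and define the symmetric function $h$ by
\[
G(z,w)=-\frac1{2\pi}\log|z-w|+h(z,w).
\]
If $\Delta\phi=\lambda/|M|$, then $h(z,w)-\phi(z)-\phi(w)$ is weakly harmonic in each variable, hence harmonic in $(z,w)$. Therefore $h$ is smooth, and
\begin{equation}\label{e:h}
\Delta_zh=\frac{\lambda(z)}{|M|},\qquad R(z)=h(z,z)+\frac1{4\pi}\log\lambda(z).
\end{equation}
It follows that $F$ is $|z-w|^2$ times a smooth positive function. More precisely,
\begin{equation}\label{e:F}
F=\rho(x)\,d^2+O(d^3),\qquad\rho:=\exp\Big(-\frac{2\pi\Gamma^2R}{\Gamma_1\Gamma_2}\Big).
\end{equation}
The same reasoning shows that $F$ is real-analytic on $M\times M$ if $g$ is.

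Let $X$ be the Hamiltonian vector field of $F$ and $\Phi$ its flow. For $E>0$, let $N_E$ be the component of $\{F<E\}$ containing $D$, let $Y_E$ be its boundary, and let $V(E)$ be its volume with respect to $\frac12|\omega\wedge\omega|$. We fix $E_0>0$ so small that $(0,E_0]$ contains no critical value and $\{F\le E_0\}$ is a disc bundle over $D$. The next lemma describes the flow near $D$. Its second part is the known limit behind Kimura's conjecture.

\begin{lem}\label{l:limit}
Let $\pi:SM\to M$ be the unit tangent bundle.
\begin{enumerate}[(a)]
\item If $\Gamma\neq0$, the levels $Y_{\epsilon^2}$ can be identified with $SM$ so that the restrictions $X_\epsilon$, $\omega_\epsilon$ of $X$, $\omega$ extend smoothly to $\epsilon=0$. Moreover, $\omega_0=\Gamma\pi^*\mu$, and $X_0$ is nowhere zero and tangent to the fibres.
\item If $\Gamma=0$, the levels $Y_{\epsilon^2}$ can be identified with $SM$ so that $\epsilon^{-1}X$ converges smoothly to a non-zero constant multiple of the geodesic vector field.
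\end{enumerate}
\end{lem}
\begin{proof}
(a) Use the polar coordinates $(s,v)\mapsto(\pi(v),\exp(sv))$, where $s\geq0$ and $v\in SM$. By \eqref{e:F}, the function $\sqrt F$ is $s$ times a smooth positive function, so we can use $\epsilon=\sqrt F$ in place of $s$. As $X$ vanishes on $D$, it lifts smoothly to these coordinates, and on $\{s=0\}$ the lift is induced by the linearization of $X$. At $(x,x)$, this is the Hamiltonian field of $\rho(x)|z-w|^2$ on $T_xM\times T_xM$, which rotates $z-w$ with angular speed $2\rho(x)|\Gamma/(\Gamma_1\Gamma_2)|\neq0$.

(b) Let $\Psi_\epsilon(x,v)=(x,\exp_x(\epsilon v))$ for $(x,v)\in TM$. Then $\epsilon^{-2}\Psi_\epsilon^*F\to|v|^2$ and, by Cartan's formula, $\epsilon^{-1}\Psi_\epsilon^*\omega\to-\Gamma_1\diff\vartheta$, where $\vartheta=\mu(v,\diff x\,\cdot)$. Both limits hold smoothly on compact sets. Rotating $v$ by a right angle preserves $|v|^2$ and turns $\vartheta$ into the Liouville form of $g$.
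\end{proof}

A \textit{period function} for a vector field with flow $\Phi$ is a smooth function $\tau>0$ such that $\Phi_{\tau(p)}(p)=p$ for all $p$. Multiplying the field by $\tau$, we get the generator of an action of $\R/\Z$.

\begin{thm}[Epstein \cite{Eps72,Eps76}]\label{t:epstein}
Consider a nowhere vanishing smooth vector field on a connected manifold, all of whose orbits are closed. Assume either that the manifold is closed, orientable and three-dimensional, or that the minimal period is locally bounded. Then there is a period function whose circle action is effective.
\end{thm}

If $\tau$ is a period function for $X$ on an open subset of $P$, then $\diff\Phi_{\tau(p)}v=v-\diff\tau(v)X$ for $v\in T_pP$. As this map is symplectic, $\diff\tau\wedge\diff F=0$. So $\tau$ is constant on connected regular levels, which is the period-energy relation \cite{Gor}.

Let now $Y$ be a closed, connected three-manifold on which $\omega$ is a closed, nowhere vanishing two-form with kernel spanned by $X$. We orient $Y$ by the volume form $\Omega$ with $\iota_X\Omega=\omega$. Given a period function $\tau$, we choose an invariant one-form $\psi$ with $\psi(\tau X)=1$ and set
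\[
a:=\int_Y\frac{\Omega}{\tau}=\int_Y\psi\wedge\omega,\qquad e:=\int_Y\psi\wedge\diff\psi.
\]
The number $e$ is rational, being the Euler number of the action. If $\beta$ is a closed one-form, averaging makes $\beta(\tau X)$ equal to the constant $\oint\beta$, the integral of $\beta$ over one cycle of the action. Since $\omega$ and $\diff\psi$ vanish on $X$, we get
\begin{equation}\label{e:closed}
\int_Y\beta\wedge\omega=a\oint\beta,\qquad e\oint\beta=\int_Y\beta\wedge\diff\psi=0.
\end{equation}
Similarly, if $\omega=\diff\alpha$, averaging makes $\alpha(\tau X)$ equal to a constant $\ell$. Then $\int_Y\alpha\wedge\omega=\ell a$ and $a=\int_Y\alpha\wedge\diff\psi=\ell e$, so that
\begin{equation}\label{e:exact}
a^2=e\int_Y\alpha\wedge\diff\alpha.
\end{equation}
Finally, suppose that $T\circ F$ is a period function on the union of the connected levels $Y_E$, for $E$ in an interval of regular values. Then $e$ is constant, being continuous and rational. We have $V'=\int_{Y_E}\Omega$ and $\diff\psi\wedge\omega=\pm(T\circ F)\,\diff F\wedge\psi\wedge\diff\psi$, as one sees by contracting with $X$. Hence
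\begin{equation}\label{e:DH}
V'=aT,\qquad a'=\pm eT,
\end{equation}
which is a case of the Duistermaat--Heckman formula \cite{DH}.

\begin{lem}\label{l:kappa}
After decreasing $E_0$, there is a continuous function $\kappa:(0,E_0]\to(0,\infty)$ such that $a^2/\kappa(E)\in\Q$ for every period function on $Y_E$. It is real-analytic if $g$ is. For $\Gamma=0$ we can take $\kappa=2V$. For $\Gamma\neq0$, the function $\kappa$ has a positive limit at $0$, and the rationality also holds for $(X_0,\omega_0)$.
\end{lem}
\begin{proof}
If $\Gamma=0$, then $D$ is Lagrangian, so $\omega$ is exact on $\{F\le E_0\}$, and we apply \eqref{e:exact} and Stokes' theorem.

Let $\Gamma\neq0$. The forms $\omega_\epsilon$ are all cohomologous. If $\chi(M)\neq0$, a primitive of $\omega_0$ is a non-zero multiple of a connection form on $SM$ and is a contact form. We then take $\kappa=|\int\alpha_\epsilon\wedge\diff\alpha_\epsilon|$ with $\diff\alpha_\epsilon=\omega_\epsilon$. By Stokes' theorem, this is a positive constant plus or minus $2V$. If $M$ is a torus, we take a closed integral one-form $\beta$ with integral one on the fibres. Then $\int\beta\wedge\omega_\epsilon=\pm\Gamma|M|$, and $\kappa=\Gamma^2|M|^2$ works by \eqref{e:closed}.

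If $g$ is real-analytic, so is $V$ on intervals of regular values.
\end{proof}

\section{The expansion of the action}\label{s:action}

This section is devoted to Theorem \ref{t:action}, so we assume that $\Gamma\neq0$ and that the system is Besse near collision. Then all orbits of $X_\epsilon$ are closed for $\epsilon$ in some interval $[0,\epsilon_0]$. Let $\tau_\epsilon$ be the period function given by Theorem \ref{t:epstein} and let $a(\epsilon)$ be the associated number. The function $\tau_\epsilon$ is the minimal period outside finitely many exceptional orbits. We denote the complement of these orbits by $U_\epsilon\subset SM$. It is open, connected and of full measure, and $U_0=SM$.

\begin{lem}\label{l:dich}
Let $\epsilon_n\to\epsilon$ in $[0,\epsilon_0]$. Along a subsequence, $\tau_{\epsilon_n}$ converges either to $\tau_\epsilon$ or to $+\infty$, locally uniformly on $U_\epsilon$.
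\end{lem}
\begin{proof}
Suppose that $p_n\to p\in U_\epsilon$ and that the minimal period of $p_n$ for $X_{\epsilon_n}$ has a finite limit. This limit is $k\tau_\epsilon(p)$ for an integer $k\geq1$, and we claim that $k=1$. The return maps $f_n$ of $X_{\epsilon_n}$ to a small transverse disc at $p$ converge to the identity in $C^1$. The orbit of $p_n$ meets the disc in a point $q_n\to p$ of minimal period $k$ for $f_n$. The increments $v_j:=f_n^{j+1}(q_n)-f_n^j(q_n)$ satisfy $|v_{j+1}-v_j|=o(|v_j|)$ as $n\to\infty$. Thus
\[
0=v_0+\dots+v_{k-1}=kv_0+o(|v_0|).
\]
This gives $v_0=0$ for large $n$, and the claim follows.

Now let $U$ be a connected open set with compact closure in $U_\epsilon$, and let $\delta>0$ and $L>\delta+\max\tau_\epsilon$. By the claim, for large $n$ the minimal period of each $p\in U$ is either within $\delta$ of $\tau_\epsilon(p)$ or at least $L$. The continuous function $\tau_{\epsilon_n}$ agrees with the minimal period on a dense set. Hence it satisfies one and the same alternative on all of $U$. We conclude by exhausting $U_\epsilon$ with such sets.
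\end{proof}

\begin{lem}\label{l:short}
As $\epsilon\to0$, the functions $\tau_\epsilon$ converge uniformly to $\tau_0$.
\end{lem}
\begin{proof}
The periods are bounded away from zero. By Lemma \ref{l:dich} and dominated convergence, if $\epsilon_n\to\epsilon$, then every limit point of $a(\epsilon_n)$ is $a(\epsilon)$ or $0$. Therefore the sets
\[
J_q:=\{\epsilon\in[0,\epsilon_0]\ |\ a(\epsilon)^2=q\,\kappa(\epsilon^2)\},\qquad q\in\Q,\ q>0,
\]
are closed. They are disjoint, and they cover $[0,\epsilon_0]$ by Lemma \ref{l:kappa}. By a theorem of Sierpi\'nski \cite{Sie}, a partition of a compact interval into countably many closed sets has only one non-empty member. So $a$ is continuous, and the second alternative of Lemma \ref{l:dich} does not occur.
\end{proof}

We will also need the following Taylor expansion, which does not depend on the assumptions of this section. We say that an isothermal coordinate centred at $x\in M$ is \textit{normal} if
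\[
\log\lambda=-\tfrac12K(x)|z|^2+O(|z|^3).
\]
This can always be arranged by a holomorphic change of coordinate.

\begin{lem}\label{l:h2}
If $R$ is constant, then in a normal coordinate at $x$ we have $h=R+h_2+O(|z|^3+|w|^3)$, where, for some $b\in\C$,
\[
h_2=\frac{|z-w|^2}{4|M|}+\frac{K(x)}{8\pi}\re(z\bar w)+\re\big(b(z-w)^2\big).
\]
\end{lem}
\begin{proof}
By \eqref{e:h}, we have $h(z,z)=R+\frac1{8\pi}K(x)|z|^2+O(|z|^3)$. As $h$ is symmetric, its linear part vanishes and its quadratic part has the form
\[
a_1(|z|^2+|w|^2)+a_2\re(z\bar w)+\re\big(b(z^2+w^2)+b'zw\big)
\]
with $a_1,a_2\in\R$. Restricting to the diagonal gives $2a_1+a_2=\frac1{8\pi}K(x)$ and $b'=-2b$. The equation for $\Delta_zh$ gives $4a_1=1/|M|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:action}]
By Lemma \ref{l:short}, for small $\epsilon$ every orbit of $X_\epsilon$, followed for the time $\tau_\epsilon$, is $C^1$-close to a fibre of $SM$ traversed once. Any two of these loops are joined by a cylinder made of orbits, on which $\omega$ vanishes. So they have the same action.

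Fix $x\in M$ and a normal coordinate at $x$. Put $u:=z-w$ and $c:=(\Gamma_1z+\Gamma_2w)/\Gamma$, so that $z=c+\frac{\Gamma_2}\Gamma u$, $w=c-\frac{\Gamma_1}\Gamma u$ and
\[
\omega_{\mathrm{flat}}:=\Gamma_1\diff A_z+\Gamma_2\diff A_w=\Gamma\,\diff A_c+\Gamma m\,\diff A_u.
\]
Note that $r^2=\epsilon^2/\rho(x)$. We compute $I(\epsilon)$ on the orbit in $Y_{\epsilon^2}$ which starts with $c=0$ and $u>0$. After dilating the coordinates by $1/r$, the pair $(r^{-2}\omega,r^{-2}F)$ converges smoothly on compact sets to $(\omega_{\mathrm{flat}},\rho(x)|u|^2)$. The dilated orbit converges to the circle $\{c=0,\ |u|=1\}$, whose action is $\pi\Gamma m$. This proves \eqref{e:I1}.

Let $R$ be constant and write $K=K(x)$. For $z,w=O(r)$, Lemma \ref{l:h2} gives
\[
F=\rho|u|^2\big(1-4\pi h_2+O(r^3)\big).
\]
Hence the dilated system differs from its limit by $O(r^2)$. We parametrize the orbit by $\theta=\arg u\in[0,2\pi]$. Then $c=O(r^3)$ and $|u|=r+O(r^3)$ in $C^1$. Inserting this in $F=\epsilon^2$, we find
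\[
|u|^2=r^2+4\pi r^4\Big(\frac1{4|M|}-\frac{mK}{8\pi}+\re(be^{2i\theta})\Big)+O(r^5).
\]
The integral of $\omega_{\mathrm{flat}}$ over a spanning disc is therefore
\[
\frac{\Gamma m}2\int_0^{2\pi}|u|^2\diff\theta+O(r^6)=\pi\Gamma m\Big[r^2+\Big(\frac\pi{|M|}-\frac{mK}2\Big)r^4\Big]+O(r^5).
\]
Up to errors $O(r^3)$, the points $z$ and $w$ run counterclockwise around circles centred at $0$ with radii $r|\Gamma_2/\Gamma|$ and $r|\Gamma_1/\Gamma|$. Since $\lambda-1=-\frac12K|z|^2+O(|z|^3)$, the integral of $\omega-\omega_{\mathrm{flat}}$ is
\[
-\frac{\pi K}4\,\frac{\Gamma_1\Gamma_2^4+\Gamma_2\Gamma_1^4}{\Gamma^4}\,r^4+O(r^5)=-\pi\Gamma m\,\frac{(1-3m)K}4\,r^4+O(r^5).
\]
The sum of the two contributions is \eqref{e:I2}.
\end{proof}

\section{Rigidity for non-zero total circulation}\label{s:binary}

\begin{proof}[Proof of Proposition \ref{p:hyp}]
Suppose that $R$ is constant. Consider the kernel
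\[
\mathcal B:=\partial_z\partial_{\bar w}G\,\diff z\otimes\diff\bar w
\]
on $P$. It does not depend on the isothermal coordinates, and it extends smoothly over $D$, where its coefficient is $\partial_z\partial_{\bar w}h$. Off the diagonal, $\Delta_zG$ depends only on $z$ and $\Delta_wG$ only on $w$. Hence $\mathcal B$ is holomorphic in $z$ and antiholomorphic in $w$. By Lemma \ref{l:h2}, its coefficient on the diagonal is
\[
\Big(\frac K{16\pi}-\frac1{4|M|}\Big)\lambda(z)
\]
in any isothermal coordinate, and the bracket is a negative constant.

Lift $\mathcal B$ to the Poincar\'e disc. Its coefficient on the diagonal is $C(1-|z|^2)^{-2}$ with $C\neq0$. A function which is holomorphic in $z$ and antiholomorphic in $w$ is determined by its values on the diagonal, so the coefficient equals $C(1-z\bar w)^{-2}$ everywhere. Thus all forms $(1-z\bar w)^{-2}\diff z$, with $|w|<1$, are lifts of holomorphic one-forms on $M$. They span an infinite-dimensional space, which is impossible.
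\end{proof}

\begin{proof}[Proof of Theorem \ref{t:binary}]
We have seen that standard systems are Besse near collision. Conversely, \eqref{e:I1} shows that $R$ is constant. Since $m\neq1$, formula \eqref{e:I2} then shows that $K$ is constant. By Proposition \ref{p:hyp}, we have $K\geq0$.
\end{proof}

\section{Rigidity for dipoles}\label{s:dipole}

In this section $\Gamma=0$. Rescaling time, we assume that $\Gamma_1=1$ and $\Gamma_2=-1$. The swap $\sigma(x,y):=(y,x)$ preserves $F$ and acts freely on $P$. We begin by determining the topology of $M$.

\begin{lem}\label{l:sphere}
If $X$ has a period function $T\circ F$ on $\{0<F<E_0\}$, then $M$ is a sphere.
\end{lem}
\begin{proof}
By Lemma \ref{l:kappa} and continuity, $a^2$ is a constant multiple of $V$. By \eqref{e:DH}, the function $T$ is then a constant multiple of $V'/\sqrt V$. Since $V'\to\pi|M|$ as $E\to0$, the product $\epsilon T(\epsilon^2)$ has a finite, positive limit. Lemma \ref{l:limit}(b) shows that the geodesic flow of $g$ is periodic. A closed surface with periodic geodesic flow has finite fundamental group \cite[Chapter 7]{Bes}.
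\end{proof}

For $M=S^2$ we use coordinates $z$ which identify $M$ conformally with $\C\cup\{\infty\}$. The function $h(z,w)-G(z,\infty)-G(w,\infty)$ is bounded and harmonic in each variable, hence constant. With \eqref{e:h}, this gives the formula, also found in \cite[Section 4]{BK},
\begin{equation}\label{e:Fsphere}
F=|z-w|^2\sqrt{\lambda(z)\lambda(w)}.
\end{equation}
Write $\lambda=e^{2f}$ and define, with flat Hessian and norm,
\[
S:=-\operatorname{Hess}f+\diff f\otimes\diff f-\tfrac12|\diff f|^2|\diff z|^2.
\]
Its components are $S_{zz}=f_z^2-f_{zz}$ and $S_{z\bar z}=-f_{z\bar z}$. Under a holomorphic change of coordinate, $S$ transforms as a tensor up to a Schwarzian derivative, which vanishes for M\"obius maps. So $S$ is a symmetric tensor on $M$. Its trace with respect to $g$ is $K$, and it satisfies the Codazzi equation
\[
\partial_{\bar z}S_{zz}=\partial_zS_{z\bar z}-2f_zS_{z\bar z}.
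\]

\begin{lem}\label{l:hess}
Let $M=S^2$. There is a smooth map $j:M\to M$ without fixed points, real-analytic if $g$ is, whose graph contains all critical points of $F|_P$. At such a point $p=(x,y)$ there are linear coordinates $(z,\eta)\in\R^2\times\R^2$ on $T_pP$ in which $\omega=F(p)(\diff A_z+\diff A_\eta)$ and the quadratic part of $\log F$ is
\begin{equation}\label{e:hess}
-\langle Bz,z\rangle-2\langle z,\eta\rangle-\langle B'\eta,\eta\rangle.
\end{equation}
Here $B$ and $B'$ represent $\frac12F(p)S_x$ and $\frac12F(p)S_y$ in $g$-orthonormal bases. In particular, the Hessian of $F$ at $p$ has rank at least two.
\end{lem}
\begin{proof}
By \eqref{e:Fsphere}, the equation $\partial_zF=0$ reads $1/(w-z)=f_z(z)$. It has a unique solution $w=j(z)\in\C\cup\{\infty\}$.

Choose the coordinate so that $x=0$ and $y=\infty$, and put $\zeta=1/w$. If $g=e^{2\tilde f}|\diff\zeta|^2$, then
\[
\log F=\log|1-z\zeta|^2+f(z)+\tilde f(\zeta).
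\]
After rescaling $z$, we have $e^{2f(0)}=e^{2\tilde f(0)}=F(p)$. As $p$ is critical, $\diff f(0)=\diff\tilde f(0)=0$, so the Hessians of $f$ and $\tilde f$ at $0$ are $-S_x$ and $-S_y$. It remains to set $\eta=\bar\zeta$.
\end{proof}

The next lemma holds on any surface and is local.

\begin{lem}\label{l:MB}
Let $p\in P$ be a critical point of $F$. Suppose that the non-stationary orbits starting near $p$ are periodic with bounded minimal periods. Then $F$ is Morse--Bott near $p$, with even index and coindex.
\end{lem}
\begin{proof}
We work in a chart centred at $p$ and let $L$ be the linearization of $X$. Passing to multiples, we can assume that each point near $0$ has a period in a fixed interval $[C,2C]$ with $C>0$. Applying this to the points $sv$ and letting $s\to0$, we find for each vector $v$ a time $t\in[C,2C]$ with $e^{tL}v=v$. Thus the group $e^{tL}$ is bounded, and $\R^4=\ker L\oplus\operatorname{im}L$. Its closure is a torus which acts on $\operatorname{im}L$ without non-zero fixed vectors and preserves the Hessian of $F$. The eigenspaces of the Hessian on $\operatorname{im}L$, taken with respect to an invariant inner product, are invariant and hence even-dimensional.

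By the implicit function theorem, $Q:=\{q\ |\ X(q)\in\ker L\}$ is a submanifold near $0$, tangent to $\ker L$, and it contains all nearby zeros of $X$. It remains to show that $X$ vanishes on $Q$ near $0$. Otherwise, take $q_n\in Q$ with $q_n\to0$, $X(q_n)\neq0$ and periods $t_n\to t>0$. Then
\[
0=\int_0^{t_n}X(\Phi_s(q_n))\,\diff s=\Big(\int_0^{t_n}\diff\Phi_s(q_n)\,\diff s\Big)X(q_n).
\]
The matrix in brackets converges to $\int_0^te^{sL}\diff s$, which acts on $\ker L$ as multiplication by $t$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:dipole}]
By Theorem \ref{t:epstein} and Lemma \ref{l:sphere}, the surface $M$ is a sphere. By Lemma \ref{l:MB} and \eqref{e:F}, the function $F$ is Morse--Bott on $M\times M$, and no index or coindex equals one. Such a function has connected levels \cite[Lemma 2.1]{Ati}. In particular, its maximum set $Z$ is a connected, closed submanifold of even dimension. It is not a point, because it is invariant under $\sigma$. It lies in the graph of $j$, and so it is the whole graph.

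At every point of $Z$, the form \eqref{e:hess} is negative semidefinite of rank two. This forces $B>0$ and $B'=B^{-1}$, and the form equals $-|\xi|^2$ with $\xi=B^{1/2}z+B^{-1/2}\eta$. The Poisson bracket of the two components of $\xi$ is
\[
\pm\frac{(\det B)^{1/2}+(\det B)^{-1/2}}{\max F}.
\]
Hence the non-zero eigenvalues of the linearization $L$ of $X$ are $\pm i\nu$, where
\[
\nu=2\big((\det B)^{1/2}+(\det B)^{-1/2}\big).
\]
On the levels just below the maximum, $X$ has a bounded period function $T\circ F$. Passing to multiples if necessary, we find $E_n\uparrow\max F$ and $T_n\to T_*>0$ such that $\Phi_{T_n}$ is the identity on $\{F=E_n\}$. In a chart centred at a point of $Z$, every ray in a direction $v\notin\ker L$ meets these levels in points converging to the origin. Therefore $e^{T_*L}v=v$, and $\nu T_*\in2\pi\Z$ on all of $Z$. By continuity, $\nu$ and $\det B$ are constant. We have shown that the eigenvalues $s_1\geq s_2$ of $S$ are positive and have constant product.

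We finish with Hilbert's argument. Suppose that $s_1>s_2$ somewhere, and consider a point where $s_1$ is maximal and $s_2$ is minimal. Nearby, let $e_1,e_2$ be orthonormal eigenvector fields, and put $k_1=g(\nabla_{e_1}e_1,e_2)$ and $k_2=g(\nabla_{e_2}e_2,e_1)$. The Codazzi equation and the structure equation read
\[
e_2s_1=(s_1-s_2)k_1,\qquad e_1s_2=(s_2-s_1)k_2,\qquad K=e_2k_1+e_1k_2-k_1^2-k_2^2.
\]
At our point $k_1=k_2=0$, and so
\[
K=\frac{e_2e_2s_1-e_1e_1s_2}{s_1-s_2}\leq0.
\]
This contradicts $K=s_1+s_2>0$. Thus $s_1=s_2$ is constant, and so is $K$.
\end{proof}

\section{Real-analytic systems}\label{s:analytic}

We now assume that $g$ is real-analytic and that the periodic orbits in $\{0<F<E_0\}$ form a set of positive measure. To prove Theorem \ref{t:analytic}, we have to show that the system is standard.

We will use the following construction twice. Let $X(p)\neq0$ and $\Phi_t(p)=p$ with $t>0$. Choose an analytic function $\ell$ near $p$ with $\diff\ell(X)\neq0$. By the implicit function theorem, the solutions $(q,s)$ of $\ell(\Phi_s(q))=\ell(q)$ near $(p,t)$ form the graph of an analytic function $s=\theta(q)$. We call $\theta$ the \textit{return time} near $(p,t)$.

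\begin{lem}\label{l:spread}
There is an analytic function $T>0$ on $(0,E_0)$ such that $T\circ F$ is a period function on $\{0<F<E_0\}$.
\end{lem}
\begin{proof}
Countably many graphs of return times cover all pairs $(p,t)$ with $0<F(p)<E_0$, $t>0$ and $\Phi_t(p)=p$. For one of them, the analytic map $q\mapsto\Phi_{\theta(q)}(q)$ fixes a set of positive measure, and so it is the identity. By the period-energy relation, $\theta=T\circ F$ locally. Since the levels are connected, $\Phi_{T(E)}$ is the identity on $Y_E$ for all $E$ in some interval. On this interval, $T$ is a constant multiple of $V'/\sqrt\kappa$, by \eqref{e:DH} and Lemma \ref{l:kappa}. This function is positive and analytic on $(0,E_0)$, and the identity $\Phi_{T\circ F}=\mathrm{id}$ extends by analytic continuation.
\end{proof}

If $\Gamma\neq0$, Theorem \ref{t:binary} now applies. So let $\Gamma=0$. By Lemma \ref{l:sphere}, we have $M=S^2$. Let $E_*\leq\max F$ be the largest number such that $T$ extends to a positive analytic function on $(0,E_*)$. By analytic continuation, $T\circ F$ is a period function on the connected set $N_{E_*}\setminus D$. As $F$ has finitely many critical values, some interval $J=(E_*-\delta,E_*)$ consists of regular values. We want to bound $T=V'/a$ on $J$, and we treat denominator and numerator separately.

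\begin{lem}\label{l:area}
For $E\in J$, the level $Y_E$ is connected, and $a(E)$ stays away from zero as $E\uparrow E_*$.
\end{lem}
\begin{proof}
Fix $E\in J$. The closure $N$ of $N_E$ is a compact, connected manifold with non-empty boundary $Y_E$. By Lemma \ref{l:MB}, the function $F$ is Morse--Bott on $N$, and no index or coindex equals one. Hence $D$ is its only local minimum, there is no interior local maximum, and $Y_E$ is connected. All other critical points have index and coindex two, and so they are isolated. Their number $k$ is even, since $\sigma$ permutes them freely. Thus $N$ is a disc bundle over $S^2$ with $k$ two-handles attached, and $b_2(N)=k+1$.

The manifold $W:=N\setminus N_{E_0/2}$, for $E$ close to $E_*$, arises from $SM\times[0,1]$ by attaching two-handles. Since $SM\cong\R P^3$, we get $H_1(W;\Q)=0$. Turned upside down, $W$ arises from $Y_E\times[0,1]$ by attaching two-handles. If we use the gradient flow of a metric invariant under the circle action, the attaching circles are invariant, and hence they are orbits. It follows that $H_1(Y_E;\Q)$ is spanned by orbits.

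If $e=0$ on $J$, then $a$ is constant by \eqref{e:DH}. Assume that $e\neq0$. By \eqref{e:closed}, orbits are rationally null-homologous, so $Y_E$ is a rational homology sphere. The intersection form of $N$ is then non-degenerate, which implies that $H_2(N;\Q)$ injects into $H_2(S^2\times S^2;\Q)$. So $k+1\leq2$, and $k=0$ by parity. Now $N$ retracts onto $D$ and $\omega$ is exact on $N$. By \eqref{e:exact}, we have $a^2=2|e|V$, which increases with $E$.
\end{proof}

\begin{lem}\label{l:volume}
The derivative $V'(E)$ stays bounded as $E\uparrow E_*$.
\end{lem}
\begin{proof}
It is enough to show that each point of $\{F=E_*\}$ has a neighbourhood whose volume is pushed forward by $F$ to a measure with bounded density near $E_*$. This is clear at regular points. At a critical point, the Hessian has rank at least two by Lemma \ref{l:hess}. The splitting lemma gives analytic coordinates $(\xi,v)\in\R^2\times\R^2$ with
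\[
F=E_*+q(\xi)+\varphi(v),\qquad\varphi(0)=0,
\]
where $q$ is a non-degenerate quadratic form. On a bounded box, the push-forward of $\diff\xi$ by $q$ has bounded density if $q$ is definite. In general, its density at $t$ is at most $C(1+|\log|t||)$.

Suppose first that $\varphi\not\equiv0$. The density to be estimated, taken at $E_*+t$, is at most
\[
C'\int\big(1+\big|\log|\varphi(v)-t|\big|\big)\,\diff v.
\]
After a linear change of $v$, the Weierstrass preparation theorem writes $\varphi(v)-t$ near $(v,t)=0$ as a unit times a monic polynomial in $v_1$ of fixed degree with bounded coefficients. Factoring this polynomial and integrating in $v_1$ first, we get a bound independent of $t$.

If $\varphi\equiv0$, the surface $\{\xi=0\}$ consists of critical points and is an open subset of the graph of $j$. By analyticity, $F$ is constant on the graph. The graph contains the maximum points, so $E_*=\max F$ and $q$ is definite.
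\end{proof}

\begin{proof}[Proof of Theorem \ref{t:analytic}]
Only the case $\Gamma=0$ is left. By \eqref{e:DH} and Lemmas \ref{l:area} and \ref{l:volume}, the function $T$ is bounded near $E_*$.

Suppose that $E_*<\max F$. Then $\partial N_{E_*}$ separates $M\times M$, whereas the graph of $j$ has codimension two. So $\partial N_{E_*}$ contains a regular point $p$, and near $p$ the set $\{F<E_*\}$ lies in $N_{E_*}$. Choose an analytic arc $E\mapsto p(E)$ through $p$ with $F(p(E))=E$, and a sequence $E_n\uparrow E_*$ such that $T(E_n)$ has a limit $T_*$. Then $\Phi_{T_*}(p)=p$, and $T_*>0$ because $X(p)\neq0$. Let $\theta$ be the return time near $(p,T_*)$. For large $n$, we have $T(E)=\theta(p(E))$ for all $E$ close to $E_n$. Thus $\theta(p(E))$ continues $T$ analytically beyond $E_*$, contrary to the choice of $E_*$.

Hence $E_*=\max F$. The maximum set lies in the graph of $j$, so its complement is connected and equals $N_{E_*}$. Every non-stationary orbit therefore has the period $T\circ F$, which is bounded on compact subsets of $P$. By Theorem \ref{t:dipole}, the metric is round.
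\end{proof}

\begin{proof}[Proof of Corollary \ref{c:super}]
The set on which the three integrals have independent differentials is open, dense and invariant. Inside it, every orbit lies in an embedded curve, namely a common level set. By Poincar\'e's theorem, almost every point is recurrent, and a non-stationary recurrent orbit in an embedded curve is periodic. So the periodic orbits have positive measure in every neighbourhood of $D$, and Theorem \ref{t:analytic} applies.
\end{proof}

\end{document}
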